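\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Multirate Dirichlet-Neumann and Neumann-Neumann Waveform Relaxation:
Convergence Independent of the Time Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze Dirichlet-Neumann and Neumann-Neumann waveform relaxation for
parabolic problems when each subdomain has its own time grid. The grids may be
nonuniform and unrelated to each other, and the diffusion coefficient may be
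merely measurable in space and time. For two Lipschitz subdomains, we prove
that both algorithms with polynomial acceleration, for example by GMRES,
converge linearly at a rate independent of the time grids, the spatial mesh and
the time window. For many subdomains with cross points in two and three
dimensions, we prove that a two-level version needs $O((1+\log(H/h))^p)$
iterations, independently of the time grids, the time window, the number of
subdomains and the material contrasts. Every $p>2$ is admissible if the
coefficient does not depend on time. We also give two cases in which no
acceleration is needed. The only restriction on the time grids is that, with
finite elements in space, the steps are at least $h^2$. The analysis rests on
the fact that on every grid the singular values of the discrete time derivative
describe one and the same $H^{1/4}$ norm.
\end{abstract}

\section{Introduction}

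We prove convergence estimates for substructuring waveform relaxation (WR)
algorithms in which different subdomains use different time grids. Since its
introduction for circuit simulation \cite{LRS}, this \emph{multirate}
capability has been a principal reason to use WR instead of solving a steady
problem at each time step. Domain decomposition versions of WR began with the
Schwarz methods of \cite{GS,GK}. For Schwarz WR with Robin and Ventcell
conditions, convergence on nonmatching time grids was obtained by energy
estimates, without a rate, in \cite{HJS}.

The Dirichlet-Neumann and Neumann-Neumann WR algorithms (DNWR and NNWR) are due
to Gander, Kwok and Mandal \cite{GKM}, who proved superlinear convergence for
the heat equation on intervals and strips by Laplace transforms; see also
\cite{GKM2}. Recent $L^2$ estimates cover heterogeneous materials and the time
discrete and fully discrete levels \cite{BGKL,BK}. Multirate versions have been
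developed and tested in \cite{HJJKR,MB,MMB}, and are used with GMRES or
quasi-Newton acceleration \cite{HJJKR,Rueth}. To our knowledge, no convergence
estimate that is uniform in the time grids is known for them. The obstacle is
that unrelated grids have no common transform in time. The space-time mortar
method of \cite{JKVY} allows different grids, but its GMRES estimate concerns
the unpreconditioned interface problem and depends on the discretization.

General geometries raise further difficulties. Engstr\"om and Hansen
\cite{EH1,EH2} studied time-dependent Steklov-Poincar\'e operators on Lipschitz
domains, and proved linear convergence of modified Dirichlet-Neumann methods.
At cross points, the Neumann-Neumann method can be ill posed at the continuous
level already for steady problems \cite{CG}. For steady finite element problems
the remedy is the BDDC method and its polylogarithmic theory
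\cite{Dohrmann,MDT,TW}. A space-time BDDC method was observed to be scalable in
\cite{BO}, and the nonsymmetric BDDC theory of \cite{TL} requires small
subdomains.

Our model problem, on a bounded Lipschitz domain $\Omega\subset\R^d$, $d\le3$,
is
\begin{equation}\label{model}
 \rho\,\partial_tu-\nabla\cdot(\rho\,\kappa(x,t)\nabla u)=f
 \quad\text{in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=0,\quad u|_{t=0}=0 .
\end{equation}
The diffusivity is measurable with $0<\kappa_0\le\kappa\le\kappa_1$, and the
heat capacity $\rho$ equals an arbitrary constant $\rho_i>0$ on the subdomain
$\Omega_i$. The case $\rho=1$ is the general model problem of \cite{GKM}. Other
initial and boundary data only change the right-hand sides below.

Section \ref{sDN} defines the multirate DNWR algorithm and states its
convergence for two Lipschitz subdomains. Section \ref{sNN} does the same for
NNWR, first for two subdomains and then for many subdomains with cross points.
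Section \ref{sEst} contains the basic estimates, and Section \ref{sProofs} the
proofs of the theorems.

We build on several known ideas. The coercivity of parabolic boundary operators
in $L^2(H^{1/2})\cap H^{1/4}(L^2)$ goes back to Costabel \cite{Costabel}; see
also \cite{EH1}. That powers below $1/2$ of an accretive operator and of its
adjoint give equivalent norms is due to Kato \cite{Kato}. Our treatment of
cross points uses a nonsymmetric form of the correspondence between BDDC and
FETI-DP \cite{MDT}, and our polynomials are variants of Faber polynomials
\cite{ENV}. The main new ingredient is Lemma \ref{time}, which compares the
singular vectors of the time derivative on an arbitrary grid with Fourier
modes, and takes the place of the Laplace transform.

\section{The multirate Dirichlet-Neumann algorithm}\label{sDN}

Let $\Omega$ be partitioned into non-overlapping Lipschitz subdomains
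$\Omega_i$ with diameters of order $H$, and let
$\Gamma=\bigcup_i\partial\Omega_i\setminus\partial\Omega$.

Each $\Omega_i$ carries an arbitrary grid $0=t_0<\dots<t_M=T$, which depends on
$i$. Let $\TT_i\subset L^2(\R)$ consist of the functions that are polynomials
of degree at most $q$ on each step and vanish outside $(0,T)$. Let $P_i$ be the
$L^2$ projection onto $\TT_i$. With $[v]_n=v(t_n^+)-v(t_n^-)$, the
discontinuous Galerkin derivative $D_i:\TT_i\to\TT_i$ is defined by the first,
and satisfies the second, of the identities
\begin{equation}\label{dG}
 (D_iv,w)=\sum_{n=1}^M\int_{t_{n-1}}^{t_n}v'\bar w\,dt
  +\sum_{n=0}^{M-1}[v]_n\bar w(t_n^+),\qquad
 2\re(D_iv,v)=\sum_{n=0}^M|[v]_n|^2 .
\end{equation}
The case $q=0$ is the backward Euler method. All spaces are complexified.

In space, let $W_i$ consist of the functions in $H^1(\Omega_i)$ that vanish on
$\partial\Omega_i\cap\partial\Omega$; we refer to this case as $h=0$.
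Alternatively, let $W_i$ be the corresponding space of piecewise linear finite
elements, on a conforming, shape regular and quasi-uniform mesh of $\Omega$ that
resolves the subdomains and has maximal element diameter $h>0$. We then assume
that $h\le c_0H$ for a small geometric constant $c_0$, and that
\begin{equation}\label{steps}
 \text{all time steps are at least }h^2 .
\end{equation}
Let $W_i^0=W_i\cap H_0^1(\Omega_i)$. On $\TT_i\otimes W_i$ we define
\[
 a_i(u,v)=(D_iu,v)+(\kappa\nabla u,\nabla v),\qquad
 \|u\|_{e,i}^2=\re a_i(u,u),
\]
with inner products in $L^2(\Omega_i\times(0,T))$. We call $u$ \emph{caloric}
if $a_i(u,v)=0$ for all $v\in\TT_i\otimes W_i^0$. By the Lax-Milgram lemma
there is a unique caloric function $\cH_iv$ with the boundary values of $v$.

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if both directions hold.
Here $C$ depends only on $q$, $\kappa_0$, $\kappa_1$, the shapes of the
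subdomains and the regularity of the mesh. It never depends on the time grids,
on $T$, on $h$ or on the $\rho_i$.

Consider now two subdomains, numbered so that $\rho_1\le\rho_2$, each having a
boundary part of positive measure on $\partial\Omega$. As is usual \cite{TW},
we assume that $W_1$ and $W_2$ have the same trace space $\Lambda$ on $\Gamma$,
with a Hilbert norm such that
$\|g\|_\Lambda\approx\min\{\|\nabla v\|:v\in W_i,\ v|_\Gamma=g\}$ for $i=1,2$.
Starting from $g^0\in\TT_2\otimes\Lambda$, the multirate DNWR algorithm
computes $u_i^k\in\TT_i\otimes W_i$ and $g^k$ for $k=1,2,\dots$ from
\begin{equation}\label{DNWR}
\begin{aligned}
 \rho_1a_1(u_1^k,v)&=(f,v)\quad\forall v\in\TT_1\otimes W_1^0,
   \qquad u_1^k|_\Gamma=P_1g^{k-1},\\
 \rho_2a_2(u_2^k,v)&=(f,v)-\langle\mu^k,P_1v|_\Gamma\rangle
   \quad\forall v\in\TT_2\otimes W_2,\\
 g^k&=\theta u_2^k|_\Gamma+(1-\theta)g^{k-1}.
\end{aligned}
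\end{equation}
Here $\langle\mu^k,v|_\Gamma\rangle=\rho_1a_1(u_1^k,v)-(f,v)$,
$v\in\TT_1\otimes W_1$, is the flux of the Dirichlet solve. Data are
transferred between the grids by $L^2$ projection, as in \cite{HJJKR}.

Define $\langle S_iu|_\Gamma,v|_\Gamma\rangle=a_i(\cH_iu,v)$. Each iteration
multiplies the interface error by $I-\theta\cM_{DN}$, where
\[
 \cM_{DN}=(\rho_2S_2)^{-1}S,\qquad S=\rho_2S_2+\rho_1P_1^*S_1P_1 ,
\]
and $P_1^*$ is the adjoint of $P_1:\TT_2\otimes\Lambda\to\TT_1\otimes\Lambda$.

We allow polynomial acceleration. If $p_k$ has degree at most $k$ and
$p_k(0)=1$, an affine combination of $g^0,\dots,g^k$ has as its error
$p_k(\cM_{DN})$ applied to the initial error. Equivalently, one can use the
reciprocals of the zeros of $p_k$ as successive values of $\theta$. GMRES, in
the inner product in which the norm is taken, reduces the residual at least by
the factor $\|p_k(\cM_{DN})\|$ in $k$ steps.

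For a function $w$ of time with Fourier transform $\hat w$, let
$|w|_{1/4}^2=\int_\R|\xi|^{1/2}|\hat w(\xi)|^2d\xi$. We write $|w|_{1/4,\Gamma}$
for the same seminorm with values in $L^2(\Gamma)$, and measure errors in the
grid independent norm
\[
 \|g\|_Z^2=\int_0^T\|g(t)\|_\Lambda^2\,dt+|g|_{1/4,\Gamma}^2 .
\]
We will see that $\rho_2\|g\|_Z^2\approx\re\langle Sg,g\rangle$, the energy of
the subdomain solutions.

\begin{theorem}[Convergence of accelerated DNWR]\label{thmDN}
The iteration \eqref{DNWR} is well defined and has a unique fixed point. There
are constants $C,c>0$ and real polynomials $p_k$ of degree at most $k$ with
$p_k(0)=1$, all independent of the time grids, $T$, $h$, $\rho_1$ and $\rho_2$,
such that
\[
 \|p_k(\cM_{DN})\|_Z\le Ce^{-ck},\qquad k=0,1,2,\dots
\]
\end{theorem}

Thus one fixed cycle of relaxation parameters halves the error for all pairs of
time grids. In the following two cases a single parameter suffices.

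\begin{theorem}[Convergence of DNWR without acceleration]\label{thmPlain}
With constants independent of the time grids, the following holds.
\begin{enumerate}
\item For $0<\theta\le1$ and all $T$ and $h$, we have
 $\|I-\theta\cM_{DN}\|_Z\le1-\theta+C\theta\rho_1/\rho_2$.
\item Let $\kappa=1$ and $h=0$, and let $\Omega$ be an interval or a box cut
 parallel to one of its faces. There are $T_0,\theta_0>0$ such that, for
 $T\le T_0$, $0<\theta\le\theta_0$ and all $\rho_1\le\rho_2$,
 \[
  \|(I-\theta\cM_{DN})^k\|_Z\le C_\theta(1-\theta/8)^k .
 \]
\end{enumerate}
\end{theorem}

\begin{remark}
The superlinear estimates of \cite{GKM} for $\theta=1/2$ do not extend to
different grids. If $\dim\TT_2>\dim\TT_1$, there are errors $g\ne0$ with
$P_1g=0$. Each iteration multiplies them by exactly $1-\theta$, even when the
subdomains are mirror images of each other.
\end{remark}

\section{The multirate Neumann-Neumann algorithm}\label{sNN}

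For two subdomains, the NNWR algorithm solves Dirichlet problems on both sides
and forms the flux jump. It then solves Neumann problems on both sides and
averages the corrections, using the weights $\omega_i=\rho_i/(\rho_1+\rho_2)$.
The error is multiplied by $I-\theta\cM_{NN}$, with
\[
 \cM_{NN}=\bigl(\omega_1^2P_2(\rho_1S_1)^{-1}P_2^*
   +\omega_2^2(\rho_2S_2)^{-1}\bigr)S .
\]
For $\rho=1$, our $\theta=1$ corresponds to $\theta=1/4$ in \cite{GKM}.

\begin{theorem}[Convergence of NNWR for two subdomains]\label{thmNN}
The estimate of Theorem \ref{thmDN} also holds for $\cM_{NN}$.
\end{theorem}

We turn to many subdomains, with $d=2,3$ and $h>0$. The fine mesh is assumed to
refine a conforming, shape regular and quasi-uniform coarse mesh of simplices
or parallelepipeds of size $H$. Each subdomain is a union of a bounded number
of coarse cells, and the subdomains are uniformly Lipschitz after scaling by
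$1/H$. Constants in $\lesssim$ are now also independent of $H$ and of the
number of subdomains. We set $L=1+\log(H/h)$.

A \emph{piece} $G$ is a vertex, an open edge or an open face of the coarse mesh
contained in $\Gamma$. Pieces of dimension $d-1$ are called faces also for
$d=2$. Let $N_G$ be the set of indices $i$ with $G\subset\partial\Omega_i$, and
let $\langle v\rangle_G$ be the arithmetic mean of $v$ over the nodes in $G$.
As in mortar methods \cite{KDW}, we choose a master $m=m(G)\in N_G$ with
maximal $\rho_m$. For $u\in W=\prod_i\TT_i\otimes W_i$ we define, at the nodes
of $G$, the jumps
\[
 J_iu=u_i-P_iu_m,\qquad i\in N_G .
\]
Let $V\subset W$ be the subspace on which all jumps vanish, and put
$a=\sum_i\rho_ia_i$ and $\|u\|_e^2=\re a(u,u)$. The multirate problem is to
find
\begin{equation}\label{multi}
 u\in V\quad\text{with}\quad a(u,v)=(f,v)\quad\forall v\in V .
\end{equation}
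For two subdomains with $\Omega_2$ as master, this is the fixed point equation
of \eqref{DNWR}. For equal grids it is the usual global discretization of
\eqref{model}.

Choose weights $0\le\omega_j^G\le(\rho_j/\rho_m)^{1/2}$. Define $Qu\in W$ to be
zero at the nodes outside $\Gamma$, and
\begin{equation}\label{Q}
 (Qu)_i=J_iu-\sum_{j\in N_G}\omega_j^GP_iP_mJ_ju\quad\text{at the nodes of }G .
\end{equation}
Then $E=I-Q$ is a projection onto $V$, because $(Eu)_i=P_i(Eu)_m$ on $G$ and
$Q$ vanishes on $V$. The weights $\omega_j^G=\rho_j/\sum_{l\in N_G}\rho_l$ give
the Neumann-Neumann average when the grids agree. The weights $\omega_j^G=0$
give a Dirichlet-Neumann method for many subdomains.

The Neumann problems are posed in a space $\widetilde W$. For the
\emph{one-level} algorithm, $\widetilde W=W$. For the \emph{two-level}
algorithm,
\[
 \widetilde W=\{u\in W:\ \langle J_iu\rangle_G=0\text{ for all $G$ and }i\in N_G\}.
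\]
As in BDDC, a problem in this space splits into subdomain problems and a coarse
problem, which here has one waveform per piece.

Let $W^0=\prod_i\TT_i\otimes W_i^0$. Given $w^0\in V$, the algorithm performs
for $k=1,2,\dots$ the Dirichlet step, the Neumann step and the update
\begin{equation}\label{NNWR}
\begin{aligned}
 u^k&\in w^{k-1}+W^0, & a(u^k,v)&=(f,v) &&\forall v\in W^0,\\
 \psi^k&\in\widetilde W, & a(\psi^k,v)&=a(u^k,Ev)-(f,Ev) &&\forall v\in\widetilde W,\\
 w^k&=u^k-\theta E\psi^k .
\end{aligned}
\end{equation}
The errors $u^k-u$ lie in $V$ and are caloric in every subdomain. We write
$I-\theta\cM$ for the map that takes one error to the next.

\begin{theorem}[Convergence of NNWR with cross points]\label{thmMany}
Problem \eqref{multi} and the steps in \eqref{NNWR} are uniquely solvable. For
the two-level algorithm there are constants $C,c,p>0$ and real polynomials
$p_k$ of degree at most $k$ with $p_k(0)=1$ such that
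\begin{equation}\label{main}
 \|p_k(\cM)\|_e\le C\exp\Bigl(-\frac{ck}{(1+\log(H/h))^{p}}\Bigr),
 \qquad k=0,1,2,\dots
\end{equation}
The constants are independent of the time grids, $T$, $h$, $H$, the number of
subdomains and the $\rho_i$. The polynomials depend only on such constants and
on $H/h$. If $\kappa$ does not depend on $t$, then \eqref{main} holds for every
$p>2$, with $C$ and $c$ depending on $p$.

The same statements hold for the one-level algorithm, with constants that also
depend on an upper bound for $T/H^2$.
\end{theorem}

\section{Basic estimates}\label{sEst}

In the first two subsections we consider a single subdomain and drop the index
$i$ from $\TT_i$, $P_i$, $D_i$, $a_i$ and $\cH_i$. Norms without a subscript
are $L^2$ norms in all variables on which the function depends.

\subsection{Arbitrary time grids}

By \eqref{dG}, $Dv=0$ implies that $v$ has no jumps and then that $v'=0$, so
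$D$ is invertible. We use its singular value decomposition
\[
 D\varphi_j=\sigma_j\varphi_j^*,\qquad D^*\varphi_j^*=\sigma_j\varphi_j,
 \qquad\sigma_j>0,
\]
where $(\varphi_j)$ and $(\varphi_j^*)$ are orthonormal bases of $\TT$. For
$h>0$, inverse inequalities and \eqref{steps} give $\sigma_j\lesssim h^{-2}$.

\begin{lemma}\label{time}
For every time grid, every $g\in\TT$ and every $w\in H^{1/4}(\R)$,
\[
 \sum_j\sigma_j^{1/2}|(g,\varphi_j)|^2\approx|g|_{1/4}^2
 \approx\sum_j\sigma_j^{1/2}|(g,\varphi_j^*)|^2,
 \qquad|Pw|_{1/4}\lesssim|w|_{1/4},
\]
with constants depending only on $q$.
\end{lemma}

\begin{proof}
For $v\in\TT$ and $w\in H^1(\R)$, integration by parts on each step gives
\[
 (Dv,Pw)+(v,w')=\sum_{n=0}^M[v]_n\overline{(Pw-w)(t_n^+)} .
\]
On a step $I$, the function $\eta=w-Pw$ has mean zero, and it satisfies
$\|\eta\|_I\le\|w\|_I$ and $\|\eta'\|_I\lesssim\|w'\|_I$. Hence
$\sup_I|\eta|^2\lesssim\|w\|_I\|w'\|_I$. Also $|w(T)|^2\le\|w\|\|w'\|$. Summing
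over the steps and using the second identity in \eqref{dG}, we obtain
\begin{equation}\label{cons}
 |(Dv,Pw)+(v,w')|\lesssim\bigl(\|Dv\|\,\|v\|\,\|w\|\,\|w'\|\bigr)^{1/2}.
\end{equation}
The adjoint $D^*$ is the operator \eqref{dG} for the reversed direction of
time. Therefore
\begin{equation}\label{cons*}
 |(D^*v,Pw)-(v,w')|\lesssim\bigl(\|D^*v\|\,\|v\|\,\|w\|\,\|w'\|\bigr)^{1/2}.
\end{equation}

For $k,l\in\mathbb Z$, let $\Pi_k$ be the orthogonal projection of $L^2(\R)$
onto the span of the $\varphi_j$ with $2^k\le\sigma_j<2^{k+1}$. Let $\Delta_l$
be the projection onto the frequencies $2^l\le|\xi|<2^{l+1}$. We claim that
\begin{equation}\label{orth}
 \|\Pi_k\Delta_l\|=\|\Delta_l\Pi_k\|\lesssim2^{-|k-l|/2}.
\end{equation}
Let $g=\Pi_kg$ and $w=\Delta_lw$ have norm one.

If $l\ge k$, write $w=y'$ with $\|y\|\le2^{-l}$. Since $\|Dg\|\le2^{k+1}$,
estimate \eqref{cons} for $g$ and $y$ gives
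$|(g,w)|\lesssim2^{k-l}+2^{(k-l)/2}$.

If $l<k$, write $g=D^*v$ with $\|v\|\le2^{-k}$. Since $(g,w)=(D^*v,Pw)$ and
$\|w'\|\le2^{l+1}$, estimate \eqref{cons*} gives
$|(g,w)|\lesssim2^{l-k}+2^{(l-k)/2}$. This proves \eqref{orth}.

It follows that, for $w\in H^{1/4}(\R)$ and $g\in\TT$,
\[
 2^{k/4}\|\Pi_kw\|\lesssim\sum_l2^{-|k-l|/4}\,2^{l/4}\|\Delta_lw\|,\qquad
 2^{l/4}\|\Delta_lg\|\lesssim\sum_k2^{-|k-l|/4}\,2^{k/4}\|\Pi_kg\| .
\]
Young's convolution inequality now yields
\[
 \sum_j\sigma_j^{1/2}|(w,\varphi_j)|^2\lesssim|w|_{1/4}^2,\qquad
 |g|_{1/4}^2\lesssim\sum_j\sigma_j^{1/2}|(g,\varphi_j)|^2 .
\]
Taking $w=g$ gives the first equivalence, and taking $g=Pw$ gives the stability
of $P$. The second equivalence follows by reversing time.
\end{proof}

The lemma extends to functions with values in a Hilbert space, by expansion in
an orthonormal basis. The embedding $H^{1/4}\subset L^4$ and H\"older's
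inequality show that
\begin{equation}\label{timeP}
 \|g\|^2\lesssim\sqrt T\,|g|_{1/4}^2\quad\text{for }g\in\TT,
 \qquad\text{and hence}\qquad\sigma_j\gtrsim1/T .
\end{equation}

\subsection{Subdomain solves}

Let $r(x)=\operatorname{dist}(x,\partial\Omega_i)$, let $\|\cdot\|_\partial$ be
the $L^2$ norm over $\partial\Omega_i$, and let $\bar v$ denote, from now on,
the mean of $v$ over $\Omega_i$. We use the Poincar\'e inequality
$\|v-\bar v\|\lesssim H\|\nabla v\|$ and the standard trace and Hardy
inequalities on Lipschitz domains: for $v\in H^1(\Omega_i)$ and $0<\ell\le H$,
\begin{equation}\label{TH}
 \ell^{-1}\|v\|_\partial^2\lesssim\|\nabla v\|^2+\ell^{-2}\|v\|^2,\qquad
 \Bigl\|\frac v{r+\ell}\Bigr\|^2\lesssim\|\nabla v\|^2+\ell^{-1}\|v\|_\partial^2 .
\end{equation}
Let $I_h$ be the nodal interpolation, and the identity if $h=0$. If $v\in W_i$
and $\chi$ is Lipschitz with $0\le\chi\le1$, then on an element $K$ with a
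vertex $x_K$ we have
\begin{equation}\label{prod}
 \|I_h(\chi v)\|_K\lesssim\|v\|_K,\qquad
 \|\nabla I_h(\chi v)-\chi(x_K)\nabla v\|_K
 \lesssim\|\nabla\chi\|_{L^\infty(K)}\|v\|_K .
\end{equation}
For $h=0$ we use the product rule instead. Finally, let
$\|v\|_{-1}=\sup_{w\in W_i^0}|(v,w)|/\|\nabla w\|$.

\begin{lemma}\label{space}
Let $v\in W_i$, and let $\ell>0$ satisfy $h\lesssim\ell\le H$.
\begin{enumerate}
\item There is $\tilde v\in W_i$ with the boundary values of $v$ such that
 $\|\nabla\tilde v\|^2+\ell^{-2}\|\tilde v\|^2
 \lesssim\|\nabla v\|^2+\ell^{-1}\|v\|_\partial^2$.
\item We have $\|v\|^2\lesssim\ell^2\|\nabla v\|^2+\ell^{-2}\|v\|_{-1}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, take $\tilde v=I_h((1-r/\ell)_+v)$. It is supported where
$r\lesssim\ell$, so the bound follows from \eqref{prod} and Hardy's inequality.

For the second part, we may assume that $h/\ell$ is small. Indeed $h\le c_0H$,
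and changing $\ell$ by a fixed factor changes only the constant. Let
$\chi=\min(1,r/\ell)$ and $w=I_h(\chi v)\in W_i^0$. Cover $\Omega_i$, with
bounded overlap, by uniformly Lipschitz subsets of diameter $\approx\ell$. Each
contains a ball of radius $\approx\ell$ on which $I_h\chi\gtrsim1$. The
Poincar\'e inequality on these subsets gives
\[
 \|v\|^2\lesssim(v,(I_h\chi)v)+\ell^2\|\nabla v\|^2 .
\]
On an element where $v$ is constant we have $w=(I_h\chi)v$, and so in general
$\|w-(I_h\chi)v\|\lesssim h\|\nabla v\|$. With \eqref{prod} we get
\[
 \|v\|^2\lesssim\|v\|_{-1}\bigl(\|\nabla v\|+\ell^{-1}\|v\|\bigr)
  +h\|v\|\|\nabla v\|+\ell^2\|\nabla v\|^2 ,
\]
and Young's inequality completes the proof.
\end{proof}

For functions of space and time, define the boundary norm
\[
 \nu(v)^2=|v|_{1/4,\partial\Omega_i}^2+H^{-1}\|v\|_\partial^2 ,
\]
which does not refer to any time grid. Put $\ell_j=\min(\sigma_j^{-1/2},H)$, so
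that $h\lesssim\ell_j\le H$. If $v=\sum_j\varphi_j(t)v_j(x)$, or if
$v=\sum_j\varphi_j^*(t)v_j(x)$, then Lemma \ref{time} shows that
\begin{equation}\label{nu}
 \nu(v)^2\approx\sum_j\ell_j^{-1}\|v_j\|_\partial^2 .
\end{equation}

\begin{lemma}\label{caloric}
If $u\in\TT\otimes W_i$ is caloric and $v\in\TT\otimes W_i$ is arbitrary, then
\begin{align}
 |a(u,v)|&\lesssim\|\nabla u\|\bigl(\|\nabla v\|+\nu(v)\bigr), &
 \|\cH v\|_{e,i}&\lesssim\|\nabla v\|+\nu(v),\label{c1}\\
 \nu(u-\bar u)&\lesssim\|\nabla u\|, &
 \nu(u)&\lesssim\|\nabla u\|+H^{-1}\|u\|,\label{c2}\\
 H^{-1}\|u\|&\lesssim(1+T/H^2)\|\nabla u\| .\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Write $u=\sum_j\varphi_ju_j$. Testing with $\varphi_j^*w$, where $w\in W_i^0$,
gives $\sigma_j(u_j,w)=-(\kappa\nabla u,\varphi_j^*\nabla w)$. By Bessel's
inequality, $\sum_j\sigma_j^2\|u_j\|_{-1}^2\lesssim\|\nabla u\|^2$. We apply
part 2 of Lemma \ref{space} to $u_j$ with $\ell=\ell_j$, and multiply by
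$\sigma_j^2\ell_j^2$. Since $\sigma_j\ell_j^2\le1$, this gives
\begin{equation}\label{key}
 \sum_j\sigma_j^2\ell_j^2\|u_j\|^2\lesssim\|\nabla u\|^2 .
\end{equation}
For any $v=\sum_j\varphi_j^*v_j$ we therefore have
\begin{equation}\label{Du}
 |(Du,v)|=\Bigl|\sum_j\sigma_j(u_j,v_j)\Bigr|
 \lesssim\|\nabla u\|\Bigl(\sum_j\ell_j^{-2}\|v_j\|^2\Bigr)^{1/2}.
\end{equation}
Since $u$ is caloric, $a(u,v)$ does not change if each $v_j$ is replaced by the
function $\tilde v_j$ of Lemma \ref{space} with $\ell=\ell_j$. Then \eqref{Du}
and \eqref{nu} give the first bound in \eqref{c1}. The second follows from
$\|\cH v\|_{e,i}^2=\re a(\cH v,v)$.

By \eqref{nu} and the trace inequality, for $w=u$ and for $w=u-\bar u$,
\[
 \nu(w)^2\lesssim\|\nabla u\|^2+\sum_j\ell_j^{-2}\|w_j\|^2 .
\]
If $\sigma_j\ge H^{-2}$, then $\ell_j^{-2}=\sigma_j^2\ell_j^2$ and
$\|w_j\|\le\|u_j\|$, so these terms are controlled by \eqref{key}. In the other
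terms $\ell_j=H$, and for $w=u-\bar u$ they are controlled by the Poincar\'e
inequality. This proves \eqref{c2}.

Finally, \eqref{timeP} implies $H^{-1}\lesssim(1+T/H^2)\sigma_j\ell_j$ for all
$j$, so \eqref{c3} follows from \eqref{key}.
\end{proof}

The next lemma is needed only for the exponents $p>2$ in Theorem \ref{thmMany}.

\begin{lemma}\label{skew}
Let $h>0$, and let $\kappa$ be independent of $t$. For every $\varepsilon>0$
there is $C_\varepsilon$ such that all caloric $u$ satisfy
$|\im a(u,u)|\le\varepsilon\|\nabla u\|^2+C_\varepsilon\nu(u)^2$.
\end{lemma}

\begin{proof}
Call $y\in W_i$ harmonic if $(\kappa\nabla y,\nabla v)=0$ for all $v\in W_i^0$.
We first show that for harmonic $y$, for $h\lesssim\ell\le H$ and for $n\ge1$,
there is $w\in W_i$ with the boundary values of $y$ such that
\begin{equation}\label{layer}
 \|\nabla(y-w)\|+\ell^{-1}\|w\|
 \lesssim n^{-1}\|\nabla y\|+2^n\ell^{-1/2}\|y\|_\partial .
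\end{equation}
Put $\delta=4^{-n}\ell$. If $\delta<h$, let $w$ vanish at all interior nodes.
Then $\|\nabla w\|+\ell^{-1}\|w\|\lesssim h^{-1/2}\|y\|_\partial$, and
$\|\nabla y\|\lesssim\|\nabla w\|$ because $y$ minimizes the energy. This gives
\eqref{layer}.

If $\delta\ge h$, let $\chi=1$ for $r\le\delta$ and $\chi=0$ for
$r\ge2^n\delta$, and let $\chi$ be affine in $\log r$ in between. Then
$|\nabla\chi|\lesssim n^{-1}(r+\delta)^{-1}$. Set $w=I_h(\chi y)$ and
$v=y-w=I_h((1-\chi)y)\in W_i^0$. From $(\kappa\nabla v,\nabla v)$ we subtract
$(\kappa\nabla y,\nabla I_h((1-\chi)v))=0$. The leading terms in \eqref{prod}
cancel, and there remains
\[
 \|\nabla v\|^2\lesssim\frac1n\Bigl\|\frac y{r+\delta}\Bigr\|\|\nabla v\|
  +\frac1n\|\nabla y\|\Bigl\|\frac v{r+\delta}\Bigr\| .
\]
Moreover $r+\delta\lesssim2^{-n}\ell$ on the support of $w$, so that
$\ell^{-1}\|w\|\lesssim2^{-n}\|y/(r+\delta)\|$. Hardy's inequality \eqref{TH},
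with $\delta$ in place of $\ell$ and applied to $y$ and to $v$, now gives
\eqref{layer}.

Let $y=\sum_j\varphi_j^*y_j$ be the harmonic extension of the boundary values
of $u$, so that $\|\nabla y\|\lesssim\|\nabla u\|$. Let
$w=\sum_j\varphi_j^*w_j$, where $w_j$ is given by \eqref{layer} for $y_j$ and
$\ell_j$. Since $u$ is caloric and $y$ is harmonic,
\[
 a(u,u)=a(u,w)=(Du,w)+(\kappa\nabla u,\nabla(w-y))+(\kappa\nabla y,\nabla y).
\]
The last term is real. By \eqref{Du}, \eqref{layer} and \eqref{nu}, the other
two are $\lesssim\|\nabla u\|(n^{-1}\|\nabla u\|+2^n\nu(u))$. We choose $n$
large and use Young's inequality.
\end{proof}

\subsection{Polynomials}

For $0<r_0\le1\le R\le R_1$ and $0<\beta\le\phi\le\pi/2$, define
\[
 \Sigma(r_0,R,R_1,\beta,\phi)=\{r_0\le|x|\le R,\ |\arg x|\le\pi-\beta\}
 \cup\{r_0\le|x|\le R_1,\ |\arg x|\le\pi-\phi\}.
\]

\begin{lemma}\label{poly}
Let $\cM$ be a bounded real operator on a Hilbert space, and let $\Sigma$ be as
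above. Suppose that for every $\lambda\notin\Sigma$ and every $g$ there is
$x\in\Sigma$ with
\begin{equation}\label{hyp}
 |\lambda-1|\,\|g\|\le C_1\Bigl(1+\frac{|x|}{|x-\lambda|}\Bigr)\|(\cM-\lambda)g\| .
\end{equation}
Let $0<\phi'<\phi$. Then there are real polynomials $p_k$ of degree at most $k$
with $p_k(0)=1$, depending only on $\Sigma$ and $\phi'$, such that
\[
 \|p_k(\cM)\|\le C\exp\bigl(-ck\,R_1^{-\pi/(2\phi')}\bigr).
\]
The constants $C,c>0$ depend only on $C_1$, $r_0$, $R$, $\beta$, $\phi$ and
$\phi'$.
\end{lemma}

\begin{proof}
In this proof, $\lesssim$ refers to the parameters just listed. Let
$\beta'=\min(\beta/2,\phi')$, and let $U$ be the complement of
$\Sigma(r_0/2,2R,2R_1,\beta',\phi')$ in the Riemann sphere. It is a simply
connected domain that contains $0$.

For finite $\lambda\in U$ and $x\in\Sigma$, either the moduli differ by a
factor of at least two, or the arguments differ by a fixed amount. Hence
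$|x-\lambda|\gtrsim|x|+|\lambda|$. Since $1\in\Sigma$, \eqref{hyp} gives
$\|(\cM-\lambda)g\|\gtrsim(1+|\lambda|)\|g\|$. Boundary points of the spectrum
are approximate eigenvalues, and $U$ is connected and unbounded. So $U$ lies in
the resolvent set, and $\|\lambda(\lambda-\cM)^{-1}\|\lesssim1$ on $U$.

Let $\mathcal G$ be the Green function of $U$ with pole at infinity, and let
$\mu=\pi/(2\phi')$. In the region $2R<|\lambda|<4R_1$,
$|\arg(-\lambda)|<\phi'$, consider the harmonic function
$\re(-\lambda)^\mu-(2R)^\mu$. On the outer arc it is at most $(4R_1)^\mu$,
while $\mathcal G\ge\log2$ there. On the rest of the boundary it is
nonpositive. The maximum principle gives $\mathcal G(-3R)\gtrsim R_1^{-\mu}$.
Harnack's inequality in the fixed domain
$\{|\lambda|<r_0/2\}\cup\{|\arg(-\lambda)|<\beta'\}\subset U$ then gives
\[
 \gamma:=\mathcal G(0)\gtrsim R_1^{-\mu}.
\]

Let $\Psi$ map $\{|w|>1\}$ conformally onto $U$, with $\Psi(\infty)=\infty$ and
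$\Psi(w_0)=0$ for $w_0=e^\gamma$. Set
\[
 \zeta(w)=\frac{w^2}{(w-w_0)(w-1/w_0)},\qquad
 F(w)=\zeta(w)\Psi(w)(\Psi(w)-\cM)^{-1}.
\]
The pole of $\zeta$ at $w_0$ is cancelled by the zero of $\Psi$, so $F$ is
analytic for $|w|>1$, including infinity. Expanding
$F=\zeta\sum_n\cM^n\Psi^{-n}$ at infinity gives $F(w)=\sum_kF_k(\cM)w^{-k}$,
where $F_k$ is a polynomial of degree at most $k$. Its constant term is the
coefficient of $w^{-k}$ in $\zeta$, namely
$F_k(0)=\sinh((k+1)\gamma)/\sinh\gamma$.

On the unit circle $|\zeta(w)|=w_0/|w-w_0|^2$, which has mean value
$1/(2\sinh\gamma)$. Cauchy's formula on circles tending to the unit circle
gives $\|F_k(\cM)\|\lesssim1/\sinh\gamma$. Hence
\[
 \|F_k(\cM)/F_k(0)\|\lesssim1/\sinh((k+1)\gamma).
\]
We take $p_k=F_k/F_k(0)$ if $k\gamma\ge1$, and $p_k=1$ otherwise. Since $\cM$
is real, the imaginary parts of the coefficients can be discarded.
\end{proof}

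\section{Proofs of the main theorems}\label{sProofs}

\subsection{Proof of Theorems \ref{thmDN} and \ref{thmNN}}

Both subdomains have a Dirichlet boundary, so $H^{-1}\|u\|\lesssim\|\nabla u\|$
on $W_i$. Every $g\in\TT_i\otimes\Lambda$ has an extension $v$ with
$\|\nabla v\|+\nu(v)\lesssim\|g\|_Z$. Let $u=\cH_iv$. By \eqref{c2} and
\eqref{c1},
\[
 \|g\|_Z\lesssim\|\nabla u\|+\nu(u)\lesssim\|\nabla u\|
 \lesssim\|u\|_{e,i}\lesssim\|g\|_Z .
\]
Using \eqref{c1} once more, we find for $g,g'\in\TT_i\otimes\Lambda$ that
\begin{equation}\label{SP}
 \re\langle S_ig,g\rangle\gtrsim\|g\|_Z^2,\qquad
 |\langle S_ig,g'\rangle|\lesssim\|g\|_Z\|g'\|_Z .
\end{equation}
By Lemma \ref{time}, $P_1$ and $P_2$ are bounded in the norm of $Z$, uniformly
in the grids.

We may scale so that $\rho_2=1$. Then $\rho_1\le1$, $\omega_1^2/\rho_1\le1$ and
$\omega_2\ge1/2$. Both iteration operators have the form $\cM=BS$, where
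\[
 S=S_2+\rho_1P_1^*S_1P_1,\qquad B=S_2^{-1}\quad\text{or}\quad
 B=\omega_2^2S_2^{-1}+\frac{\omega_1^2}{\rho_1}P_2S_1^{-1}P_2^* .
\]
In each sum the first term is bounded and coercive, and the second is bounded
with nonnegative real part. Hence $S$ and $B^{-1}$ satisfy \eqref{SP} on
$\TT_2\otimes\Lambda$. In particular, the subdomain problems and the fixed
point equation are uniquely solvable.

For $g\ne0$ let $x=\langle Sg,g\rangle/\langle B^{-1}g,g\rangle$. The numerator
and the denominator have modulus $\approx\|g\|_Z^2$, and they lie in a fixed
sector of half-angle less than $\pi/2$. So $|x|\approx1$ and
$|\arg x|\le\pi-\beta$ for a fixed $\beta>0$. From
$(x-\lambda)\langle B^{-1}g,g\rangle=\langle B^{-1}(\cM-\lambda)g,g\rangle$ we
obtain
\begin{equation}\label{res2}
 |x-\lambda|\,\|g\|_Z\lesssim\|(\cM-\lambda)g\|_Z .
\end{equation}
Since $|\lambda-1|\lesssim|x-\lambda|+|x|$, this implies \eqref{hyp}, with a
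fixed set $\Sigma$ in which $\phi=\beta$. Lemma \ref{poly} proves both
theorems. \qed

\subsection{Proof of Theorem \ref{thmPlain}}

We have $\cM_{DN}=I+(\rho_1/\rho_2)S_2^{-1}P_1^*S_1P_1$. Part 1 therefore
follows from \eqref{SP} and the boundedness of $P_1$.

For part 2, let $b_i$ be the width of $\Omega_i$. Expand in the Dirichlet
eigenfunctions of the cross section, with eigenvalues $\mu$ (for $d=1$ there is
only $\mu=0$). On each mode, in the $L^2$ pairing,
\[
 S_i=A_i\coth(b_iA_i)=A_i+F_i(D_i+\mu),\qquad A_i=(D_i+\mu)^{1/2},\qquad
 F_i(s)=\frac{2\sqrt s}{e^{2b_i\sqrt s}-1}.
\]
The operator $D_i+\mu$ has nonnegative real part. So the numerical range of
$A_i$ lies in the sector $|\arg z|\le\pi/4$ \cite{Kato}. By von Neumann's
inequality \cite{vN}, $\|F_i(D_i+\mu)\|\le\sup_{\re s>0}|F_i(s)|\lesssim1$.

In view of \eqref{timeP}, the numbers $s_1=\langle S_1P_1g,P_1g\rangle$ and
$s_2=\langle S_2g,g\rangle$ thus lie within distance $C\sqrt T\|g\|_Z^2$ of
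this sector. The quotient of two points of the sector has nonnegative real
part. Since $|s_1|\lesssim|s_2|\approx\|g\|_Z^2$, it follows that
$\re(s_1/s_2)\ge-C\sqrt T$ for $T\le1$.

For small $T_0$, the number $x=1+(\rho_1/\rho_2)s_1/s_2$ in \eqref{res2}
therefore satisfies $\re x\ge1/2$ and $|x|\le C_2$. If
$\theta\le\theta_0=1/(2C_2^2)$, then $|1-\theta x|\le1-\theta/4$. Every
$\lambda$ with $|1-\theta\lambda|\ge1-\theta/8$ thus has $|x-\lambda|\ge1/8$.
By \eqref{res2}, as in the proof of Lemma \ref{poly}, the resolvent exists and
is uniformly bounded on this set. Cauchy's formula for $(1-\theta\lambda)^k$ on
its boundary gives the estimate. \qed

\subsection{Proof of Theorem \ref{thmMany}}

Let $\mathcal C$ be the space of functions in $\widetilde W$ that are caloric
in every subdomain, and let $\cH=(\cH_i)_i$. By \eqref{c3}, $\|\cdot\|_e$ is a
norm on $\mathcal C$. A solution of the homogeneous version of \eqref{multi},
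or of the Neumann step, is caloric and has zero energy, so it vanishes. This
proves unique solvability.

The operator $\widehat Q=\cH Q$ is a projection on $\mathcal C$ with kernel
$\mathcal C\cap V$. For $z\in\mathcal C$, the value $a(z,v)$ depends only on the
boundary values of $v$. We write $\nu_i$ for the norm $\nu$ on
$\partial\Omega_i$.

\medskip\noindent\emph{Step 1: boundedness of the form.}
We claim that there is a constant $K\ge1$, $K\lesssim1$, such that
\begin{equation}\label{bdd}
 |a(z,y)|\le K\|z\|_e\|y\|_e\qquad
 \text{for all }z\in\mathcal C,\ y\in\widehat Q\mathcal C .
\end{equation}
By \eqref{c1} and \eqref{c2}, it suffices to show that
$H^{-1}\|y_i\|\lesssim\|\nabla y_i\|$ for each $i$. For the one-level algorithm
this is \eqref{c3}. For the two-level algorithm, \eqref{Q} shows that
$\langle y_i\rangle_G=0$ on every piece of $\partial\Omega_i$, and at least one
of these pieces is a face. For a face $G$ and a finite element function $w$ on
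$\Omega_i$, we have
$|\langle w-\bar w\rangle_G|^2\lesssim H^{1-d}\|w-\bar w\|_\partial^2$. The
trace and Poincar\'e inequalities then give
\begin{equation}\label{faceP}
 \|w-\langle w\rangle_G\|\lesssim H\|\nabla w\| ,
\end{equation}
and \eqref{bdd} follows.

\medskip\noindent\emph{Step 2: stability of the projection.}
We claim that for $z\in\mathcal C$ and $y=\widehat Qz$,
\begin{equation}\label{stab}
 \sum_i\rho_i\nu_i(y_i)^2\lesssim\|z\|_e^2,\qquad\|y\|_e\lesssim L\|z\|_e .
\end{equation}
We use the classical face and wire basket estimates \cite[Chapter 4]{TW},
applied on the coarse cells that contain $G$. They give, for $i,j\in N_G$, a
linear map $\Theta$ from the finite element functions on $\Omega_j$ to $W_i$,
such that $\Theta w$ equals $w$ at the nodes of $G$ and vanishes at the other
nodes of $\partial\Omega_i$, and
\begin{align*}
 \|\nabla\Theta w\|^2&\lesssim L^2\bigl(\|\nabla w\|^2+H^{-2}\|w\|^2\bigr)
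  &&\text{if $G$ is a face},\\
 \|\nabla\Theta w\|^2&\lesssim h^{d-2}\sum_{x\in G}|w(x)|^2
  \lesssim L\bigl(\|\nabla w\|^2+H^{-2}\|w\|^2\bigr) &&\text{otherwise}.
\end{align*}
The sums are over nodes. In both cases
$\|\Theta w\|_{\partial\Omega_i}^2\approx h^{d-1}\sum_{x\in G}|w(x)|^2
\lesssim\|w\|_{\partial\Omega_j}^2$. The constant $c=\langle w\rangle_G$
minimizes $\sum_{x\in G}|w(x)-c|^2$. Comparing with $c=\bar w$, and using
\eqref{faceP} for faces, we get
\begin{equation}\label{theta}
 \|\nabla\Theta(w-\langle w\rangle_G)\|\lesssim L\|\nabla w\|,\qquad
 \|\Theta(w-\langle w\rangle_G)\|_{\partial\Omega_i}
 \lesssim\|w-\bar w\|_{\partial\Omega_j}.
\end{equation}

Put $\tilde z_j=z_j-\langle z_j\rangle_G$ for the two-level algorithm, and
$\tilde z_j=z_j$ for the one-level algorithm. In both cases
$J_jz=\tilde z_j-P_j\tilde z_m$ on $G$, and
\begin{equation}\label{piece}
 \|\nabla\Theta\tilde z_j\|\lesssim L\|\nabla z_j\|,\qquad
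 \nu_i(\Theta\tilde z_j)\lesssim\|\nabla z_j\| .
\end{equation}
For the two-level algorithm, this follows from \eqref{theta} and the first
bound in \eqref{c2}. Here we apply \eqref{theta} at each time and to the
Fourier transform in time, which is possible because $\Theta$ acts in space
only. For the one-level algorithm, it follows from the bounds for $\Theta w$,
the second bound in \eqref{c2}, and \eqref{c3}.

By \eqref{Q}, the boundary values of $y_i$ are those of a sum
$v_i\in\TT_i\otimes W_i$ of a bounded number of terms
$\alpha\,\mathcal P\,\Theta\tilde z_j$. In each term, $\Omega_j$ shares a piece
with $\Omega_i$, and $\mathcal P$ is a product of at most three projections in
time. The coefficient satisfies $\rho_i\alpha^2\le\rho_j$, because
$\rho_i\le\rho_m$ and $(\omega_j^G)^2\le\rho_j/\rho_m\le1$.

The operator $\mathcal P$ does not increase $L^2$ norms. By Lemma \ref{time},
it is bounded in the norm $\nu_i$, whatever the grids are. Thus \eqref{piece}
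gives
\[
 \rho_i\|\nabla v_i\|^2\lesssim L^2\sum_j\rho_j\|\nabla z_j\|^2,\qquad
 \rho_i\nu_i(v_i)^2\lesssim\sum_j\rho_j\|\nabla z_j\|^2 ,
\]
where the sums run over $\Omega_i$ and its neighbors. Since $y_i=\cH_iv_i$,
summing over $i$ and using \eqref{c1} proves \eqref{stab}.

\medskip\noindent\emph{Step 3: the resolvent.}
Let $g\in\mathcal C\cap V$ and $\lambda\in\mathbb C$, and put
$s=(\cM-\lambda)g$. By \eqref{NNWR}, $\cM g=\cH E\psi$, where
$\psi\in\mathcal C$ solves $a(\psi,v)=a(g,Ev)$ for all $v\in\widetilde W$. Set
$z=\psi-g$ and $y=\widehat Qz$. Then $\cM g=g+z-y$, and so
\begin{equation}\label{alg}
 (\lambda-1)g=z-y-s,\qquad
 a(z,v)=-a(g,\widehat Qv)\quad\forall v\in\mathcal C .
\end{equation}
Taking $v=z$ and $v=y$ shows that $a(z,z)=a(z,y)=-a(g,y)$. With \eqref{bdd},
this gives
\begin{equation}\label{zy}
 \|z\|_e\le K\|y\|_e,\qquad\|z\|_e^2\le|a(z,z)|\le K^2\|y\|_e^2 .
\end{equation}
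Inserting the first relation of \eqref{alg} into
$(\lambda-1)a(z,z)=-a((\lambda-1)g,y)$, we obtain
\begin{equation}\label{ident}
 \lambda\,a(z,z)=a(y,y)+a(s,y).
\end{equation}

If $y=0$, then $z=0$ and $|\lambda-1|\|g\|_e=\|s\|_e$, so \eqref{hyp} holds.
Otherwise $z\ne0$, and we set $x=a(y,y)/a(z,z)$. We have $\re a(z,z)>0$ and
$\|y\|_e^2=\re a(y,y)\le|a(y,y)|\le K\|y\|_e^2$. Together with \eqref{zy} and
\eqref{stab}, this yields
\begin{equation}\label{xreg}
 K^{-2}\le|x|\lesssim L^2,\qquad|\arg x|\le\pi-\beta,\qquad\beta=\arcsin(1/K).
\end{equation}
Identity \eqref{ident} reads $(\lambda/x-1)a(y,y)=a(s,y)$. By \eqref{bdd}, it
follows that $\|y\|_e\le K\|s\|_e|x|/|x-\lambda|$. Finally, \eqref{alg} and
\eqref{zy} give
\[
 |\lambda-1|\,\|g\|_e\le(K+1)\|y\|_e+\|s\|_e
 \le\Bigl(1+K(K+1)\frac{|x|}{|x-\lambda|}\Bigr)\|s\|_e .
\]
This is \eqref{hyp}, with $r_0=K^{-2}$, $R=1$, $R_1\approx L^2$ and
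$\phi=\beta$. Lemma \ref{poly} with $\phi'=\beta/2$ proves \eqref{main} with
$p=2\pi/\beta$.

\medskip\noindent\emph{Step 4: coefficients independent of time.}
Let $\varepsilon>0$ be small. Lemma \ref{skew} and the first bound in
\eqref{stab}, which contains no factor $L$, give
\[
 |\im a(y,y)|\le\varepsilon\|y\|_e^2+C_\varepsilon\|z\|_e^2 .
\]
Moreover $\|z\|_e^2\le|a(y,y)|/|x|\le K\|y\|_e^2/|x|$. Hence
$|\arg a(y,y)|\le2\varepsilon$ whenever
$|x|\ge R:=\max(1,KC_\varepsilon/\varepsilon)$, and for such $x$ we have
$|\arg x|\le\pi/2+2\varepsilon$.

So \eqref{hyp} holds with this $R$, with $\phi=\pi/2-2\varepsilon$ and with
$R_1=\max(R,CL^2)$, after decreasing $\beta$ if necessary. Lemma \ref{poly}
with $\phi'=\pi/2-3\varepsilon$ gives \eqref{main} with
$p=2\pi/(\pi-6\varepsilon)$, which tends to $2$ as $\varepsilon\to0$. \qed

\section{Conclusions}

We proved that the convergence bounds of the accelerated DNWR and NNWR
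algorithms are unaffected by the choice of a separate time grid in each
subdomain. For two subdomains the rate is independent of the discretization and
of the time window. With cross points, the two-level algorithm is scalable and
loses only a power of $1+\log(H/h)$. The results hold for diffusivities that
are measurable in space and time, and for arbitrary jumps of $\rho$.

Several questions remain. With a single relaxation parameter, we obtained
convergence only for DNWR in the two cases of Theorem \ref{thmPlain}. We do not
know whether the exponent $p>2$ can be lowered to the value $p=1$ that
conjugate gradients attain for steady problems. Time steps much smaller than
$h^2$ are not covered. Finally, our estimates concern the iteration error, and
we have not studied the discretization error of \eqref{multi}.

\end{document}
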